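\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Minimal log discrepancies in the case $\nu=0$]
{On minimal log discrepancies of dlt pairs of relative numerical log Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notanddef}[thm]{Notation and Definition}
\newtheorem{rem}[thm]{Remark}

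\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a dlt pair that is numerically trivial over a base $T$ and whose
lc centers dominate $T$. We prove that a boundary component which spans a pencil with
another one computes the minimal log discrepancy along every whole fiber of $X\to T$.
Hence the age of a finite order automorphism is constant in suitable rational families
of log Calabi--Yau pairs. We also show that minimal log discrepancies in a fixed
dimension are not computed by divisors of bounded Mather discrepancy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$, and our terminology is that of \cite{km}.
This article is motivated by the following conjecture.

\begin{conj}[ACC for minimal log discrepancies]\label{acc}
The minimal log discrepancies of lc pairs of fixed dimension, with coefficients in a
fixed DCC set, satisfy the ascending chain condition.
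\end{conj}

Gongyo \cite{g2} proved that a dlt pair of numerical log Kodaira dimension zero has a
good minimal model, which is reached by the minimal model program with scaling.
Since then, the existence of minimal models has been obtained in general \cite{oai},
and so has the termination of arbitrary flips for klt pairs with big boundary \cite{has}.
The termination of arbitrary flips is still open, even in the case $\nu=0$.
Landi \cite{landi} recently proved the lower semicontinuity of minimal log
discrepancies. By Shokurov's argument \cite{sho}, termination would therefore follow
from Conjecture \ref{acc}.

We prove neither Conjecture \ref{acc} nor the termination of flips, and our results
are much more limited. They concern a difficulty in Conjecture \ref{acc}:
semicontinuity allows a minimal log discrepancy to drop under specialization, and one
needs to know when it does not. Our main result shows that it does not drop along
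certain pencils of pairs with $\nu=0$. We write $\mld_t$ for the minimal log
discrepancy along the whole fiber over $t$.

\begin{thm}\label{main1}
Let $\pi\colon X\to T$ be a projective contraction of normal quasi-projective
varieties with $\dim T>0$, and let $\eta$ be the generic point of $T$.
Let $(X,\Delta)$ be a dlt pair such that $K_X+\Delta\equiv_T0$ and every lc center
dominates $T$. Let $S_0$ and $S_\infty$ be components of $\lfloor\Delta\rfloor$.
Suppose that there is a contraction $g\colon X_\eta\to\PP^1_\eta$ with
$g^*(0)=(S_0)_\eta$ and $g^*(\infty)=(S_\infty)_\eta$. Then
\[
\mld_t(S_0,\Delta_{S_0})=\mld_t(X,\Delta)=\mld_t(S_\infty,\Delta_{S_\infty})
\]
for every closed point $t\in T$.
\end{thm}

Two earlier results are close to Theorem \ref{main1}. The first is Koll\'ar's theorem
on $\PP^1$-links \cite[Section 4.4]{kol}. It gives the equality of the two outer terms
when $S_0$ and $S_\infty$ are minimal lc centers, since they are then crepant
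birational. In Theorem \ref{main1} they need not be minimal, and their generic fibers
need not be birational (Remark \ref{quartic}). The second is precise inversion of
adjunction, which for dlt pairs follows from semicontinuity \cite{pia}. It is a local
statement, and it says nothing about divisors whose centers are disjoint from $S_0$.
We show that the center of any given divisor over $t$ lies in $S_0$ on a suitable
crepant dlt model (Proposition \ref{move}). Without the pencil, the conclusion of
Theorem \ref{main1} can fail even for a relatively ample boundary component
(Remark \ref{cubic}).

The \emph{age} of a finite order automorphism $\sigma$ of a pair is the least log
discrepancy of a $\sigma$-twisted valuation (Definition \ref{age}). On a smooth
variety without boundary, it is the least Reid--Tai sum at a fixed point.

\begin{thm}\label{main2}
Let $f\colon V\to\PP^1$ be a projective contraction with two distinct reduced and
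irreducible fibers $V_p$ and $V_q$. Let $B$ be an effective $\Q$-divisor such that
$(V,B+V_p+V_q)$ is dlt and $K_{V/\PP^1}+B\equiv0$. Let $\sigma$ be a finite order
automorphism of $(V,B)$ over $\PP^1$ which preserves each component of
$\lfloor B\rfloor$. Then
\[
\age(\sigma;V_p,B_p)=\age(\sigma;V_q,B_q),
\]
where $B_p$ and $B_q$ are the differents.
\end{thm}

One might try to prove such constancy by Hensel's lemma, lifting the arcs of a divisor
that computes the minimal log discrepancy. To do this uniformly one wants a bound on
the Mather discrepancy of that divisor. There is no such bound, even in index one.

\begin{thm}\label{main3}
For every real number $C$ there is a Gorenstein canonical singularity $x\in X$ of
dimension nine such that every prime divisor computing $\mld(x;X,0)$ has Mather
log discrepancy greater than $C$.
\end{thm}

Our example is a hyperquotient singularity. Nakamura and Shibata \cite{ns} earlier used
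hyperquotient singularities to disprove precise inversion of adjunction in the
non-klt case.

The article is organized as follows. Section \ref{section2} states the results that we
quote. Section \ref{section3} proves the form of inversion of adjunction that we need.
In Section \ref{section4} we find the divisors to be extracted.
In Section \ref{section5} we construct the crepant model and prove Theorem \ref{main1}.
Section \ref{section6} contains the proofs of Theorems \ref{main2} and \ref{main3}.

\begin{notanddef}
A \emph{contraction} is a proper morphism $f$ with $f_*\OO=\OO$.
Boundaries are effective $\Q$-divisors. We write $A_{X,\Delta}(E)$ for the log
discrepancy of a prime divisor $E$ over $X$, and we put
$A_{X,\Delta}(c\ord_E)=cA_{X,\Delta}(E)$ for $c\in\Q_{\geq0}$.
For an lc pair $(X,\Delta)$ and a nonempty closed subset $Z\subsetneq X$, let
\[
\mld(Z;X,\Delta)=\min\{A_{X,\Delta}(E)\mid \text{the center of $E$ is contained in $Z$}\}.
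\]
Given $\pi\colon X\to T$, we set $\mld_t(X,\Delta)=\mld(\pi^{-1}(t);X,\Delta)$.

If $(X,\Delta)$ is dlt and $S$ is a component of $\lfloor\Delta\rfloor$, then $S$ is
normal. The different $\Delta_S\geq0$ is defined by
$(K_X+\Delta)|_S=K_S+\Delta_S$.
\end{notanddef}

\section{Preliminaries}\label{section2}

\begin{thm}[{\cite{landi}}]\label{lsc}
Let $(X,\Delta)$ be an lc pair. The function $x\mapsto\mld(x;X,\Delta)$ on the closed
points of $X$ is lower semicontinuous.
\end{thm}

\begin{lem}[{\cite[Section 2]{ambro}}]\label{generic}
Let $(X,\Delta)$ be lc and let $C\subsetneq X$ be an irreducible closed subset.
Let $a$ be the least log discrepancy of a prime divisor with center $C$.
Then $\mld(x;X,\Delta)=a+\dim C$ for a general closed point $x\in C$.
\end{lem}

\begin{thm}[{\cite[Theorem 1.1]{hx}}]\label{hx}
Let $(X,\Theta)$ be a dlt pair, projective over a normal quasi-projective variety $T$.
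Suppose that there is an open subset $T^\circ\subset T$ over which $(X,\Theta)$ has a
good minimal model, and whose preimage meets every lc center.
Then $(X,\Theta)$ has a good minimal model over $T$.
\end{thm}

\begin{thm}[{\cite[Corollary 1.4.3]{bchm}}]\label{extract}
Let $(X,\Delta)$ be a $\Q$-factorial quasi-projective dlt pair. Let $\mathcal E$ be a
finite set of exceptional divisors over $X$, of log discrepancy at most one, whose
centers contain no lc center. Then there is a projective birational morphism
$X_1\to X$ from a $\Q$-factorial variety whose exceptional divisors are exactly the
members of $\mathcal E$.
\end{thm}

\begin{lem}\label{trivial}
In Theorem \ref{main1} we have $K_X+\Delta\sim_{\Q,T}0$.
\end{lem}

\begin{proof}
A numerically trivial log canonical divisor on a projective lc pair is torsion
\cite[Theorem 1.2]{g1}. Applying this to the geometric generic fiber, we get
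$K_X+\Delta\sim_\Q0$ over a dense open subset of $T$. By Theorem \ref{hx} there is a
good minimal model over $T$. Thus $K_X+\Delta$ is semi-ample and numerically trivial
over $T$.
\end{proof}

\begin{rem}\label{snc}
We often use the following three facts. Let $W\to X$ be a log resolution of a dlt pair
$(X,\Delta)$. Let $\sum E_j$ be an snc divisor on $W$ that contains the support of the
crepant pullback of $\Delta$. Write $A=A_{X,\Delta}$.
\begin{itemize}
\item[(1)] Every divisorial valuation $v$ satisfies $A(v)\geq\sum_jA(E_j)v(E_j)$,
because $(W,\sum E_j)$ is lc.
\item[(2)] Let $S_W$ be the strict transform of a component $S$ of
$\lfloor\Delta\rfloor$, and let $E_j\neq S_W$. Then each component $\Gamma$ of
$E_j\cap S_W$ has $A_{S,\Delta_S}(\Gamma)=A(E_j)$, by adjunction.
\item[(3)] Let $Z\subsetneq S$ be closed. Every prime divisor over $S$ with center in
$Z$ occurs as such a $\Gamma$ on a suitable $W$, with $E_j$ mapping into $Z$. Hence
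$\mld(Z;X,\Delta)\leq\mld(Z;S,\Delta_S)$.
\end{itemize}
\end{rem}

\begin{lem}\label{product}
Let $(X,\Delta)$ be lc. Let $y_1,\dots,y_k$ be the coordinates of $\A^k$, and let $w$
be a divisorial valuation on $X\times\A^k$ with restriction $v$ to $\C(X)$. Then
\[
A_{X\times\A^k,\Delta\times\A^k}(w)\geq A_{X,\Delta}(v)+\sum_l w(y_l).
\]
Equality holds if $w$ is the extension of $v$ that is monomial in the $y_l$.
\end{lem}

\begin{proof}
The valuation $v$ is trivial or divisorial. Write $v=c\ord_F$ with $c\geq0$ and $F$ a
prime divisor on a smooth model $W$. Near the generic point of $F$, the pair
$(W\times\A^k,F\times\A^k+\sum\Div y_l)$ is snc and hence lc.
The difference of the two sides is the log discrepancy of $w$ for this pair.
\end{proof}

\section{Inversion of adjunction along a Cartier divisor}\label{section3}

That semicontinuity implies precise inversion of adjunction for dlt pairs is due to
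\cite{pia}. We include a proof of the case that we use.

\begin{prop}\label{pia}
Let $(Y,\Delta)$ be a dlt pair and let $S$ be a component of $\lfloor\Delta\rfloor$
which is Cartier. Let $Z\subset S$ be a nonempty closed subset containing no lc center.
Then $\mld(Z;Y,\Delta)=\mld(Z;S,\Delta_S)$.
\end{prop}

\begin{proof}
By Remark \ref{snc} (3), it suffices to prove the inequality $\geq$.
Put $a=\mld(Z;Y,\Delta)$, and let $C\subset Z$ be the center of a divisor computing $a$.
After shrinking $Y$ around the generic point of $C$, we may assume that $S=\Div s$.
For a positive integer $M$, consider
\[
Y'=\{s=u\tau^M\}\subset Y\times\A^2_{u,\tau}.
\]
It is Cohen--Macaulay because $Y$ is. Its open subset $\tau\neq0$ is
$Y\times\mathbb G_m$, and the divisor $\tau=0$ is the reduced divisor $S\times\A^1$.
Hence $Y'$ is normal.

The birational morphism $Y'\to Y\times\A^1_\tau$ has one exceptional divisor, namely
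$\tau=0$. It is the monomial valuation in $(s,\tau)$ with weights $(M,1)$, so it is an
lc place of $(Y\times\A^1,\Delta\times\A^1+\Div\tau)$. The crepant pullback $\Delta'$
of this boundary therefore satisfies $\Delta'\geq\Div\tau$. The pair
$(Y',\Delta'-\Div\tau)$ is lc, and on $\tau\neq0$ it is $(Y,\Delta)\times\mathbb G_m$.

Let $y\in C$ be general. By Lemma \ref{generic}, the minimal log discrepancy of
$(Y',\Delta'-\Div\tau)$ at $(y,0,\tau)$ is $a+\dim C+1$ for $\tau\neq0$.
By Theorem \ref{lsc}, it is at most $a+\dim C+1$ at $(y,0,0)$.
By Lemma \ref{generic} again, there is a prime divisor $E'$ with center
$C\times\{(0,0)\}$ and log discrepancy at most $a+1$ for this pair.
As $\ord_{E'}\tau\geq1$, we obtain $A_{Y',\Delta'}(E')\leq a$.

Let $v$ be the restriction of $\ord_{E'}$ to $\C(Y)$. It is $\Z$-valued and has center
$C$. By Lemma \ref{product},
\[
A_{Y,\Delta}(v)\leq a,\qquad\text{while}\qquad v(s)\geq M.
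\]

Since $(Y,\Delta)$ is dlt and $Z$ contains no lc center, there is a log resolution
$W\to Y$ of $(Y,\Delta)$ and $Z$ whose exceptional divisors $E_j$ all have positive
log discrepancy \cite[Theorem 2.44]{km}. We fix $W$ independently of $M$ and write
$\Div_Ws=S_W+\sum c_jE_j$. If the center of $v$ on $W$ is not contained in $S_W$, then
Remark \ref{snc} (1) gives
\[
M\leq v(s)=\sum_jc_jv(E_j)\leq a\cdot\max_j\frac{c_j}{A_{Y,\Delta}(E_j)}.
\]
So for large $M$ the center lies in $S_W$. It also lies in some $E_j$ that maps into
$Z$. By Remark \ref{snc} (1) and (2),
\[
\mld(Z;S,\Delta_S)\leq A_{Y,\Delta}(E_j)\leq A_{Y,\Delta}(v)\leq a.\qedhere
\]
\end{proof}

\section{Gauss divisors}\label{section4}

In this section and the next we keep the assumptions of Theorem \ref{main1}, and we
assume that $T$ is affine. Put $K=\C(T)$. Let $x\in\C(X)$ be the pullback by $g$ of the
standard coordinate. The horizontal part of $\Div x$ is then $S_0-S_\infty$.

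\begin{defi}\label{gauss}
Let $Q$ be a prime divisor on $T$, and let $s\in\C(X)$ be transcendental over $K$.
A prime divisor $E$ over $X$ is a \emph{Gauss divisor for $(Q,s)$} if there is an
integer $\mu>0$ such that
\[
\ord_E\Bigl(\sum_jc_js^j\Bigr)=\mu\min_j\ord_Q(c_j)
\qquad\text{for all }\sum_jc_js^j\in K[s].
\]
\end{defi}

This holds if $\ord_E|_K=\mu\ord_Q$, $\ord_E(s)=0$, and the residue of $s$ is
transcendental over $\C(Q)$.

\begin{lem}\label{exist}
There is an effective integral divisor $\sum l_QQ$ on $T$ with the following property.
Let $\varphi\in K^*$ satisfy $\Div\varphi\geq\sum l_QQ$. Then for every prime divisor
$Q$ on $T$ there is a Gauss divisor $E_Q$ for $(Q,\varphi x)$ with
$A_{X,\Delta}(E_Q)\leq1$. All but finitely many of the $E_Q$ can be taken to be
divisors on $X$.
\end{lem}

\begin{proof}
For every $Q$ we first find a log resolution $W\to X$ and a prime divisor $G$ on $W$
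such that:
\begin{itemize}
\item[(i)] $G$ maps onto $Q$ and $A_{X,\Delta}(G)\leq1$;
\item[(ii)] some component $\Gamma$ of $G\cap S_{\infty,W}$ maps onto $Q$;
\item[(iii)] near the generic point of $\Gamma$, the divisor $G+S_{\infty,W}$ is snc
and supports both $\Div x$ and the crepant pullback of $\Delta$.
\end{itemize}

Fix a log resolution $W_0$ of $\Delta$ and $\Div x$. Over a smooth dense open subset
$T^\circ\subset T$, the snc divisor on $W_0$ is horizontal, and $W_0$ and all the
strata are smooth over $T^\circ$. If $Q$ meets $T^\circ$, we take $W=W_0$ and let $G$
be the divisor on $W_0$ over the generic point of $Q$. It is a divisor on $X$, with
$A_{X,\Delta}(G)=1$ and $\ord_Gx=0$. We put $l_Q=0$.

Let $Q$ be one of the finitely many remaining divisors, with local equation $h\in K$.
Since $S_\infty\to T$ is proper and surjective, some prime divisor $\Gamma$ on
$S_\infty$ maps onto $Q$. Let $W$ be a log resolution of $\Delta$, $\Div x$ and
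$\Div h$. The strict transform of $\Gamma$ on $S_{\infty,W}$ is a component of
$G\cap S_{\infty,W}$ for a unique component $G$ of $\Div_Wh$, and $G$ maps onto $Q$.
By Remark \ref{snc} (2) and the effectivity of the different,
\[
A_{X,\Delta}(G)=A_{S_\infty,\Delta_{S_\infty}}(\Gamma)\leq1.
\]
We put $l_Q=|\ord_Gx|$.

Now put $s=\varphi x$, and let $Q$ be arbitrary. Then $k:=\ord_Gs\geq0$.
Set $G_0=G$ and $\Gamma_0=\Gamma$. Working at the generic point of $\Gamma_i$, let
$G_{i+1}$ be the exceptional divisor of the blow-up of $\Gamma_i$. Let $\Gamma_{i+1}$
be its intersection with the strict transform of $S_\infty$.
The divisor $S_\infty$ is horizontal, it has coefficient one in $\Delta$, and $s$ has a
simple pole along it. Therefore
\begin{gather*}
A_{X,\Delta}(G_{i+1})=A_{X,\Delta}(G_i),\qquad
\ord_{G_{i+1}}|_K=\ord_{G_i}|_K,\\
\ord_{G_{i+1}}s=\ord_{G_i}s-1.
\end{gather*}
Put $E_Q=G_k$. The residue of $s$ on $G_k$ has a pole along $\Gamma_k$, and $\Gamma_k$
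dominates $Q$. Hence the residue is transcendental over $\C(Q)$, and $E_Q$ is a Gauss
divisor. If $Q$ meets $T^\circ$ and $\ord_Q\varphi=0$, then $k=0$ and $E_Q$ is a
divisor on $X$.
\end{proof}

\section{Minimal models adapted to a divisor}\label{section5}

The next proposition performs elementary transformations of the pencil along
$\Div\varphi$, while keeping the boundary effective.

\begin{prop}\label{move}
Let $E$ be a prime divisor over $X$ whose center on $T$ is a closed point $t$.
Then there is a dlt pair $(Y,\Delta_Y)$, projective over $T$ and crepant birational to
$(X,\Delta)$ over $T$, on which the strict transform $S_{0,Y}$ of $S_0$ is a prime
Cartier divisor containing the center of $E$.
\end{prop}

\begin{proof}
After a small modification we may assume that $X$ is $\Q$-factorial.
Choose a nonzero $\varphi\in\OO(T)$ as in Lemma \ref{exist}. Multiplying it by a high
power of a function that vanishes at $t$, we may assume that $s=\varphi x$ satisfies
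\[
\ord_Es>0.
\]
Let $E_Q$ be the Gauss divisors given by Lemma \ref{exist}. Finitely many of them are
exceptional over $X$. Their centers are vertical, so they contain no lc center.
We extract them by Theorem \ref{extract} and obtain a crepant model
$(X_1,\Delta_1)$ with $\Delta_1\geq0$. Since $X$ is $\Q$-factorial, $X_1\to X$ is an
isomorphism over $\eta$. All lc centers are horizontal, so $(X_1,\Delta_1)$ is dlt.

On $X_1$, write
\[
\Div s=S_0+R-P,
\]
where $P$ is the divisor of poles and $R\geq0$ is vertical.

\begin{cl}\label{sections}
For every $m\geq1$ we have
\[
H^0\bigl(X_1,m(P+R)\bigr)=\bigoplus_{j=0}^m\OO(T)\,s^j.
\]
\end{cl}

\begin{proof}[Proof of Claim \ref{sections}]
The right side is contained in $H^0(X_1,mP)$. Conversely, let $h$ belong to the left
side. The restriction of $P+R$ to the generic fiber is $g^*(\infty)$, and $g$ is a
contraction. So $h=\sum_{j=0}^mc_js^j$ with $c_j\in K$.
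Each $E_Q$ is a divisor on $X_1$ with $\ord_{E_Q}s=0$, so it is not a component of
$P+R$. Thus $\ord_{E_Q}h\geq0$, which means that $\ord_Qc_j\geq0$ for all $j$.
This holds for every $Q$, and $T$ is normal. Hence $c_j\in\OO(T)$.
\end{proof}

For general $c\in\C$, put $D=\Div(s-c)+P+R\geq0$. Its horizontal part is a general
fiber of $g$, so its support contains no lc center. Hence
$(X_1,\Delta_1+\varepsilon D)$ is dlt for a small rational number $\varepsilon>0$.
By Lemma \ref{trivial},
\[
K_{X_1}+\Delta_1+\varepsilon D\sim_{\Q,T}\varepsilon(P+R).
\]
This divisor is semi-ample over a dense open subset of $T$. By Theorem \ref{hx}, the
pair $(X_1,\Delta_1+\varepsilon D)$ has a good minimal model $X_1\dashrightarrow Y$
over $T$. We denote pushforwards to $Y$ by a subscript. The pair $(Y,\Delta_Y)$ is dlt.
It is crepant birational to $(X,\Delta)$, because $K_{X_1}+\Delta_1\sim_{\Q,T}0$.
No horizontal divisor is contracted, because $D$ is nef on the generic fiber.

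For sufficiently divisible $m$, the divisor $m(P_Y+R_Y)$ is base point free and has the
same sections as $m(P+R)$. By Claim \ref{sections}, the line bundle
$\OO_Y(m(P_Y+R_Y))$ is generated by $1,s,\dots,s^m$.
These functions have no pole along $R_Y$, so $R_Y=0$.
Moreover, at each point of $Y$ one of them is a generator and the others are regular
multiples of it. So $s$ or $s^{-1}$ is regular there.

Thus $s\colon Y\to\PP^1$ is a morphism and $s^*(0)=S_{0,Y}$. In particular $S_{0,Y}$ is
Cartier. Since $\ord_Es>0$, it contains the center of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume that $T$ is affine. By symmetry it is enough to treat $S_0$.
Remark \ref{snc} (3) gives $\mld_t(X,\Delta)\leq\mld_t(S_0,\Delta_{S_0})$.

Let $E$ compute $\mld_t(X,\Delta)$, and take $(Y,\Delta_Y)$ as in
Proposition \ref{move}. Let $Z$ be the fiber of $S_{0,Y}$ over $t$. It contains the
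center of $E$, and it contains no lc center. By adjunction, $S_{0,Y}$ with its
different is crepant birational over $T$ to $(S_0,\Delta_{S_0})$.
Hence Proposition \ref{pia} gives
\[
\mld_t(S_0,\Delta_{S_0})=\mld(Z;Y,\Delta_Y)\leq A_{Y,\Delta_Y}(E)=\mld_t(X,\Delta).
\qedhere
\]
\end{proof}

\section{Ages and Mather discrepancies}\label{section6}

Fix an integer $r\geq2$ and put $\zeta=e^{2\pi\sqrt{-1}/r}$.

\begin{defi}\label{age}
Let $\sigma$ be an automorphism of an lc pair $(F,B)$ with $\sigma^r=1$.
A valuation $v=c\ord_E$, with $c\in\Q_{\geq0}$, is \emph{$\sigma$-twisted} if
$v(h)\equiv j/r\pmod\Z$ whenever $h\in\C(F)^*$ satisfies $\sigma^*h=\zeta^jh$. We set
\[
\age(\sigma;F,B)=\inf\{A_{F,B}(v)\mid v\text{ is $\sigma$-twisted}\}\in[0,\infty].
\]
\end{defi}

For $k\geq2$, let $\sigma$ act on $\A^k$ by $\sigma^*y_l=\zeta y_l$. We put
\[
F^{(k)}=(F\times\A^k)/\langle\sigma\rangle,\qquad T_k=\A^k/\langle\sigma\rangle,
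\]
and we let $B^{(k)}$ be the image of $B\times\A^k$. The action is free outside
$F\times\{0\}$. So the quotient map is crepant, and restriction of valuations
preserves log discrepancies \cite[Proposition 5.20]{km}.

A divisorial valuation $w$ on $F\times\A^k$ is $\Z$-valued on invariant functions if and
only if it is $\sigma^i$-twisted for some $i$ with $1\leq i\leq r$. Indeed, every
semi-invariant function is an invariant function times a power of $y_1$.
If such a $w$ lies over $0\in\A^k$, then $w(y_l)\geq i/r$ for all $l$.

\begin{lem}\label{limit}
For all $k\geq2$,
\[
\mld_0(F^{(k)},B^{(k)})=\min_{1\leq i\leq r}\Bigl(\frac{ki}{r}+\age(\sigma^i;F,B)\Bigr).
\]
In particular,
$\age(\sigma;F,B)=\lim_{k\to\infty}\bigl(\mld_0(F^{(k)},B^{(k)})-k/r\bigr)$.
\end{lem}

\begin{proof}
The inequality $\geq$ follows from the preceding paragraph and Lemma \ref{product}.
For the opposite inequality, extend a $\sigma^i$-twisted valuation on $F$ monomially,
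with $w(y_l)=i/r$. The terms with $i\geq2$ are at least $2k/r$, which gives the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose $r\geq2$ with $\sigma^r=1$. Put $X=V^{(k)}$ and $\Delta=(B+V_p+V_q)^{(k)}$.
Since $K_V+B+V_p+V_q\equiv0$, we have $K_X+\Delta\equiv_{T_k}0$.

The lc centers of $(X,\Delta)$ are the images of the varieties $C\times\A^k$, where $C$
is an lc center of $(V,B+V_p+V_q)$. They dominate $T_k$. At their generic points the
quotient map is \'etale, and $\sigma$ preserves each boundary component through these
points. So $(X,\Delta)$ is dlt.

The morphism $f$ induces a pencil as in Theorem \ref{main1}, with fibers $V_p^{(k)}$
and $V_q^{(k)}$. Their differents are $B_p^{(k)}$ and $B_q^{(k)}$. Hence
\[
\mld_0(V_p^{(k)},B_p^{(k)})=\mld_0(V_q^{(k)},B_q^{(k)})
\]
for all $k\geq2$. We conclude by Lemma \ref{limit}.
\end{proof}

\begin{rem}\label{quartic}
The two fibers in Theorems \ref{main1} and \ref{main2} need not be birational.
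Let $f_4$ be a smooth quartic form in four variables $x$. Consider
\[
f_4(x)+wf_3(x)+w^2f_2(x)+w^3f_1(x)+w^4f_0=0,
\]
where $f_j$ is a general form of degree $j$ with coefficients in
$H^0(\PP^1,\OO(4-j))$. This defines a smooth hypersurface $V$ in a $\PP^4$-bundle over
$\PP^1$. The divisor $B=\{w=0\}$ is a constant family of K3 surfaces, and
$K_{V/\PP^1}+B\sim0$. Two general fibers are non-isomorphic smooth quartic threefolds.
By \cite{im}, they are not birational.
\end{rem}

\begin{rem}\label{cubic}
The pencil cannot be omitted from Theorem \ref{main1}. Let $F$ be the cubic surface
$x^3+y^3+z^3=w^3$, let $B=\{w=0\}$, and let $\sigma$ act with weights
$\frac13(0,1,2,0)$. Then $(F^{(k)},B^{(k)})$ is plt and numerically trivial over $T_k$,
and $B^{(k)}$ is relatively ample.
The automorphism $\sigma$ acts freely on $B$, and it has three fixed points of type
$\frac13(1,2)$ on $F\setminus B$. By Lemma \ref{limit},
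\[
\mld_0(F^{(k)},B^{(k)})=\frac k3+1<k=\mld_0(B^{(k)},0).
\]
\end{rem}

Recall that the \emph{Mather log discrepancy} of a prime divisor $E$ over an
$n$-dimensional variety $X$ is
\[
\widehat A(E)=1+\min\ord_E(df_1\wedge\dots\wedge df_n),
\]
where the $f_i$ run over the functions that are regular at the center of $E$.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $L=3l+1$ with $l\geq1$, and put
\[
F=\{x^3+y^3+z^3=u^L\}\subset\A^4.
\]
This is an isolated weighted homogeneous singularity. It is canonical because
$\frac13+\frac13+\frac13+\frac1L>1$. Let $\sigma$ act on $F$ with weights
$\frac13(0,1,2,0)$. Put $X=F^{(6)}$, and let $o\in X$ be the image of the origin.
The form
\[
\omega=\frac{dx\wedge dz\wedge du}{y^2}\wedge dy_1\wedge\dots\wedge dy_6
\]
is invariant and generates the canonical sheaf of $F\times\A^6$.
So $X$ is Gorenstein and canonical, of dimension nine.

Give $(x,y,z,u)$ the weights $(l+1,\,l+\frac13,\,l+\frac23,\,1)$. The initial form of
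the equation is $y^3-u^L$, which is irreducible. So these weights define a valuation
$v$ on $F$, and $v$ is $\sigma$-twisted. The initial forms of $x,z,u$ are algebraically
independent, whence
\[
A_{F,0}(v)=v(x)+v(z)+v(u)-2v(y)=2.
\]
Extending $v$ by $v(y_j)=\frac13$, we get $\mld(o;X,0)\leq4$.

Let $E$ compute $\mld(o;X,0)$, and let $w$ be an extension of $\ord_E$ to
$F\times\A^6$. It is $\sigma^i$-twisted for some $i\in\{1,2,3\}$. Its restriction to
$F$ is nontrivial, so Lemma \ref{product} gives $A_{X,0}(E)>2i$. Hence $i=1$.

It follows that $w(x^3)$, $w(y^3)$ and $w(z^3)$ are congruent to $0$, $1$ and $2$ modulo
$3$. In particular they are distinct, and so
\[
\min\{w(x^3),w(y^3),w(z^3)\}=w(u^L)\geq L.
\]
The Jacobian ideal $J=(x^2,y^2,z^2,u^{L-1})$ therefore satisfies $w(J)\geq2L/3$.
For $f_1,\dots,f_9\in\OO_{X,o}$, the pullback of $df_1\wedge\dots\wedge df_9$ to the
hypersurface $F\times\A^6$ belongs to $J\cdot\omega$. Thus
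\[
\widehat A(E)\geq A_{X,0}(E)+\frac{2L}{3},
\]
which exceeds $C$ for large $L$.
\end{proof}

\end{document}
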